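\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\CPF}{CPF}
\DeclareMathOperator{\NC}{NC}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\mr}{\mathsf{r}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\md}{\mathsf{d}}

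\title{Dihedral symmetry of cluster parking functions:\\ a short proof via vector labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Josuat-Verg\`es has shown that the dihedral symmetry of the generalized cluster complex lifts to cluster parking functions, compatibly with the reflection group and uniquely up to its center. We give a short, case-free proof. The coset attached to a face is replaced with a family of vectors, one for each vertex. Once the vertex set is unrolled along the integers, the two generators move the vertices and leave the vectors untouched, so that the dihedral relations can be read off the definition. The invariance of parabolic types, on which the original proof is built, becomes a corollary.
\end{abstract}

\section{Introduction}

\subsection{Lifting the dihedral symmetry}

Let $W$ be a finite irreducible real reflection group\footnote{Irreducibility is implicit in~\cite{JV}, where the center of $W$ has at most two elements. See also Section~\ref{sec:final}.} with Coxeter number $h$, and let $m\geq 1$. The {\it generalized cluster complex} $\Gamma^{(m)}$ of Fomin and Reading~\cite{FR} comes with a rotation $\cR$, and Josuat-Verg\`es~\cite{JVaut} found an involution $\cS$ that generates a dihedral group with it. Douvropoulos and Josuat-Verg\`es~\cite{DJV1,DJV2} attached a parabolic subgroup $W_{\underline f}$ to each face $f$, and arranged the pairs $(f,wW_{\underline f})$ into a simplicial complex $\CPF^{(m)}$, the complex of {\it cluster parking functions}. The group $W$ acts on it by left multiplication, and forgetting the coset gives a projection $p:\CPF^{(m)}\to\Gamma^{(m)}$.

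Our goal is a new proof of the following theorem. The notation is recalled in Section~\ref{sec:cluster}.

\begin{theo}[{Josuat-Verg\`es~\cite[Theorem~1.2]{JV}}] \label{theo:main}
For $f\in\Gamma^{(m)}$, put $\kappa_f:=f_{(0)}\cdots f_{(h-1)}$ and $\lambda_f:=f_{(0)}c_\circ$. The formulas
\begin{equation} \label{eq:formulas}
  \bR(f,wW_{\underline f})=\big(\cR(f),\,w\kappa_fW_{\underline{\cR(f)}}\big),
  \qquad
  \bS(f,wW_{\underline f})=\big(\cS(f),\,w\lambda_fW_{\underline{\cS(f)}}\big)
\end{equation}
define automorphisms of $\CPF^{(m)}$ with the following properties:
\begin{enumerate}[label=(\alph*)]
  \item $p\circ\bR=\cR\circ p$ and $p\circ\bS=\cS\circ p$;
  \item both are $W$-equivariant;
  \item $\bR^{mh+2}=(\bR\bS)^2=\bS^2=\bI$.
\end{enumerate}
If $-1\in W$, then $\bR^{(mh+2)/2}\neq\bI$ although $\cR^{(mh+2)/2}=\cI$. (Here $\bI$ and $\cI$ are the identity maps.)

If $W$ has rank at least $2$ and $(\bR',\bS')$ is any pair of automorphisms with properties (a) and (b), then each of $\bR^{-1}\bR'$ and $\bS^{-1}\bS'$ is the action of a central element of $W$.
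\end{theo}

\begin{coro}[{\cite[Theorem~1.1]{JV}}] \label{coro:type}
The conjugacy class of $W_{\underline f}$, called the parabolic type of $f$, is constant on each orbit of $\langle\cR,\cS\rangle$.
\end{coro}

\subsection{Vectors in place of cosets}

The proof in~\cite[Sections~4, 6 and~7]{JV} works with~\eqref{eq:formulas} directly. It begins with explicit conjugation equations for $\cR$, $\cS$ and $\cS\cR$. Five lemmas about the elements $\kappa_f$ and $\lambda_f$ then give the relations and the compatibility with inclusion of faces; the longest one evaluates $\kappa_f\kappa_{\cR(f)}\cdots\kappa_{\cR^{mh+1}(f)}$. Uniqueness relies on the shellability of $\Gamma^{(m)}$, and on the fact that the factors of any shortest reflection factorization of a Coxeter element generate $W$.

The symmetric group suggests that these computations can be avoided. In this case (with $m=1$), a cluster parking function is a polygon dissection with labeled cells, such as
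\[
\begin{tikzpicture}
  \draw[very thick] (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle;
  \draw[very thick] (0:1)--(120:1);
  \draw[very thick] (0:1)--(180:1);
  \node at (0.36,0.62) {\small 3};
  \node at (-0.25,0.3) {\small 1};
  \node at (0,-0.42) {\small 24};
\end{tikzpicture}
\]
It is determined by the way each diagonal splits the labels, here $3\,|\,124$ and $13\,|\,24$. A symmetry of the polygon moves the diagonals, and each diagonal keeps its splitting.

In general, the role of the splitting is played by a vector attached to a vertex of $\Gamma^{(m)}$. We define $\bR$ and $\bS$ on vertices by the rule that {\it the vector does not change}. Properties (a), (b), (c) are then immediate, and inclusions of faces need no attention. What remains is that faces go to faces, and this comes from rotating and reversing a factorization of the Coxeter element. Beyond the definitions, we use only the classical facts listed in Section~\ref{sec:steinberg}. We do not even assume that $\cR$ and $\cS$ are automorphisms of $\Gamma^{(m)}$.

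\subsection{Related work}

The vectors are obtained from the linear map $(1-c)^{-1}$, where $c$ is the Coxeter element. This map and Lemma~\ref{lemm:fix} are due to Brady and Watt~\cite[Section~3]{BW}; see also Reading and Speyer~\cite[Section~9]{RS}. The same lemma is applied to cluster parking functions in the preprint~\cite[Section~8]{Cha}, to write the subgroup of a face as an intersection over its vertices, which is the substance of Proposition~\ref{prop:model}. (We have seen only excerpts of that preprint; they do not concern the dihedral action.)

Unrolling the vertex set imitates the construction of $m$-cluster categories as orbit categories~\cite{Tho,Zhu}, see also~\cite{STW}, and an unrolled sequence of group elements occurs in the proof of $\bR^{mh+2}=\bI$ in~\cite{JV}. Rotating a factorization is a standard use of Hurwitz moves~\cite{Bes}. The first step of our uniqueness proof is that of~\cite[Lemma~7.2]{JV}, applied to a single facet. Our contribution is the observation that the lifts act trivially on the vectors, and the proof that results from it.

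\subsection{Organization}

Section~\ref{sec:cluster} contains the definitions, and vector labels are introduced in Section~\ref{sec:labels}. We construct $\bR$ and $\bS$ in Section~\ref{sec:dihedral}, and prove their uniqueness in Section~\ref{sec:unique}. Section~\ref{sec:final} comments on reducible groups.

\section{The generalized cluster complex and cluster parking functions}
\label{sec:cluster}

\subsection{The Coxeter element and Steinberg's blocks}
\label{sec:steinberg}

Our conventions are those of~\cite{JV}. The group $W$ acts irreducibly on a Euclidean space $V$ of dimension $n$, with roots $\Phi$, positive roots $\Phi_+$ and simple roots $\Pi$. Write $t_\alpha$ for the reflection in a root $\alpha$. Split $\Pi$ into two sets $\Pi_\bullet$ and $\Pi_\circ$, each made of pairwise orthogonal roots, and let $c_\bullet$ and $c_\circ$ be the products of the corresponding reflections. Then $c_\bullet^2=c_\circ^2=1$, the Coxeter element $c:=c_\bullet c_\circ$ has order $h$, and $1-c$ is invertible. If $-1\in W$, then $h$ is even and $c^{h/2}=-1$. See~\cite[Sections~3.16--3.19]{Hum}.

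A {\it noncrossing partition of rank $k$} is a product $\pi$ of $k$ reflections such that $\pi^{-1}c$ is a product of $n-k$ reflections. These form a set $\NC_k$. Every reflection lies in $\NC_1$, see~\cite{Bes,BW}.

By Steinberg~\cite{Ste}, $\Phi$ is partitioned into blocks $\Pi_{(i)}$, $i\in\mathbb Z/2h\mathbb Z$, of pairwise orthogonal roots, such that $\Phi_+=\Pi_{(1)}\cup\dots\cup\Pi_{(h)}$, $\Pi_{(1)}=\Pi_\bullet$, $\Pi_{(h)}=\Pi_\circ$, and
\[
  -\Pi_{(i)}=\Pi_{(i+h)},\qquad c_\bullet\Pi_{(i)}=\Pi_{(h+2-i)},\qquad c\,\Pi_{(i)}=\Pi_{(i+2)}.
\]
Put $N:=mh+2$, and $\Psi_i:=\Pi_{(i)}\cup-\Pi_{(i)}$ for $i\in\mathbb Z$. Then
\begin{equation} \label{eq:psi}
  \Psi_i=\Psi_{i-h},\qquad c_\bullet\Psi_i=\Psi_{N-i},\qquad c\,\Psi_i=\Psi_{i+N}.
\end{equation}

\subsection{The two complexes}

The vertices of $\Gamma^{(m)}$ are the colored roots $\alpha^k$ with $\alpha\in\Phi_+$ and $1\leq k\leq m$, or $\alpha\in-\Pi$ and $k=1$. Define the {\it level} of $\alpha^k$ to be $0$ if $\alpha\in-\Pi_\circ$, to be $(m-k)h+j$ if $\alpha\in\Pi_{(j)}$ with $1\leq j\leq h$, and to be $N-1$ if $\alpha\in-\Pi_\bullet$. Recording the level and the root up to sign, we identify the vertices with the pairs
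\[
  (i,\pm\alpha),\qquad 0\leq i<N,\quad \alpha\in\Psi_i.
\]
For a set $f$ of vertices, $f_{(i)}$ is the product of the commuting reflections $t_\alpha$ over the vertices $(i,\pm\alpha)\in f$ of level $i$. As in~\cite{JV}, we define $\Gamma^{(m)}$ by Tzanaki's criterion.

\begin{defi}[\cite{Tza,DJV2}] \label{defi:cpf}
A set $f$ of $k$ vertices is a face of $\Gamma^{(m)}$ if $\prod f:=f_{(N-1)}\cdots f_{(0)}$ lies in $\NC_k$. In this case, put $\underline f:=(\prod f)^{-1}c$, and let $W_{\underline f}$ be the pointwise stabilizer in $W$ of $\Fix(\underline f):=\ker(1-\underline f)$. The faces of $\CPF^{(m)}$ are the pairs $(f,wW_{\underline f})$ with $f\in\Gamma^{(m)}$ and $w\in W$, and the faces contained in this one are the $(f',wW_{\underline{f'}})$ with $f'\subset f$.
\end{defi}

\subsection{\texorpdfstring{The maps $\cR$ and $\cS$}{The maps R and S}}

In terms of levels, the two maps are
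\begin{equation} \label{eq:RS}
\begin{aligned}
  \cR(i,\pm\alpha)&=
  \begin{cases}
    (i-h,\pm\alpha) & \text{if } i\geq h,\\
    (i-h+N,\pm c\alpha) & \text{if } i<h,
  \end{cases}
  \\
  \cS(i,\pm\alpha)&=
  \begin{cases}
    (N-i,\pm c_\bullet\alpha) & \text{if } i\geq 1,\\
    (0,\pm\alpha) & \text{if } i=0.
  \end{cases}
\end{aligned}
\end{equation}
This is only a transcription of their definitions on colored roots, as we now check.

In~\cite{FR,JV}, $\cR(\alpha^k)$ is $\alpha^{k+1}$ if $\alpha\in\Phi_+$ and $k<m$; it is $(-\alpha)^1$ if $\alpha\in\Pi_\circ$ and $k=m$, or if $\alpha\in-\Pi_\bullet$; and it is $(c\alpha)^1$ otherwise. These cases correspond to the levels $h<i<N-1$, $i\in\{h,N-1\}$, and $i<h$. The new level is $i-h$ in the first two, and $(m-1)h+i+2$ in the third.

In~\cite{JVaut,JV}, $\cS$ fixes the vertices of level $0$. For $\alpha\in\Pi_\bullet$, it exchanges $(-\alpha)^1$ with $\alpha^m$, and $\alpha^k$ with $\alpha^{m-k}$ when $k<m$. For $\alpha\in\Pi_{(j)}$ with $2\leq j\leq h$, it exchanges $\alpha^k$ with $(c_\bullet\alpha)^{m+1-k}$, where $c_\bullet\alpha\in\Pi_{(h+2-j)}$. In each exchange, the two levels add up to $N$.

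\section{Vector labels}
\label{sec:labels}

Let $\mu:=(1-c)^{-1}$. This map commutes with $c$, and $(1-c)c_\circ=c_\circ-c_\bullet=-c_\bullet(1-c)$. So
\begin{equation} \label{eq:mu}
  \mu(c\alpha)=c\,\mu(\alpha),\qquad \mu(-c_\bullet\alpha)=c_\circ\,\mu(\alpha).
\end{equation}

\begin{lemm}[Brady and Watt~\cite{BW}] \label{lemm:fix}
If $c=t_{\alpha_1}\cdots t_{\alpha_n}$ and $0\leq k\leq n$, then
\[
  \alpha_{k+1}^\perp\cap\dots\cap\alpha_n^\perp
  =\Fix(t_{\alpha_{k+1}}\cdots t_{\alpha_n})
  =\Span\big(\mu(\alpha_1),\dots,\mu(\alpha_k)\big),
\]
and this space has dimension $k$. In particular, $t_\alpha c$ fixes $\mu(\alpha)$ for every root $\alpha$.
\end{lemm}

\begin{proof}
The first space is contained in the second. If $x$ is in the second, then $(1-c)x=x-t_{\alpha_1}\cdots t_{\alpha_k}x$ is a linear combination of $\alpha_1,\dots,\alpha_k$, so $x$ is in the third. But the first space has dimension at least $k$, and the third at most $k$. The last assertion is the case $k=1$.
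\end{proof}

\begin{defi}
Let $X$ be the set of triples
\[
  [i,\alpha,v],\qquad i\in\mathbb Z,\quad \alpha\in\Psi_i,\quad v\in W\mu(\alpha),
\]
where $[i,\alpha,v]$ and $[i,-\alpha,-v]$ are identified. We call $i$ the {\it level} and $v$ the {\it label}, and let $W$ act by $w[i,\alpha,v]=[i,\alpha,wv]$. Let $X_0\subset X$ be the finite subset where $0\leq i<N$.
\end{defi}

\begin{prop} \label{prop:model}
The map
\[
  (f,wW_{\underline f})\longmapsto\big\{\,[i,\alpha,w\mu(\alpha)]\;:\;(i,\pm\alpha)\in f\,\big\}
\]
is a $W$-equivariant isomorphism from $\CPF^{(m)}$ onto a simplicial complex with vertex set $X_0$. Under this isomorphism, $p$ forgets the labels.
\end{prop}

\begin{proof}
By Lemma~\ref{lemm:fix}, $\Fix(\underline f)$ is spanned by the vectors $\mu(\alpha)$ for $(i,\pm\alpha)\in f$. So $wW_{\underline f}=w'W_{\underline f}$ if and only if $w$ and $w'$ agree on these vectors, which says that the map is well defined and injective. It sends the faces $(f',wW_{\underline{f'}})$ with $f'\subset f$ onto the subsets of the displayed set. The other assertions are clear.
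\end{proof}

We make this identification from now on.

\section{The dihedral action}
\label{sec:dihedral}

\subsection{The action on vertices}

Define three permutations of $X$ by
\begin{align*}
  \mr[i,\alpha,v]&:=[i-h,\ \alpha,\ v],\\
  \ms[i,\alpha,v]&:=[N-i,\ -c_\bullet\alpha,\ v],\\
  \md[i,\alpha,v]&:=[i+N,\ c\alpha,\ v].
\end{align*}
They are well defined by~\eqref{eq:psi} and~\eqref{eq:mu}, and they commute with $W$ because they do not touch the label. Note that $\md^{-1}\ms[i,\alpha,v]=[-i,-c_\circ\alpha,v]$. From $c_\bullet^2=c_\circ^2=c^h=1$, we read off
\begin{equation} \label{eq:rel}
  \ms^2=(\mr\ms)^2=(\md^{-1}\ms)^2=1,\qquad \mr\md=\md\mr,\qquad \mr^N=\md^{-h}.
\end{equation}
In particular, $\mr$ and $\ms$ normalize $\langle\md\rangle$, so they permute its orbits. Each orbit has exactly one element in $X_0$.

\begin{defi}
Let $\bR$ and $\bS$ be the permutations of $X_0\simeq X/\langle\md\rangle$ induced by $\mr$ and $\ms$.
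\end{defi}

Thus $\bR$ is $\mr$ on levels $i\geq h$ and $\md\mr$ on levels $i<h$. Likewise, $\bS$ is $\ms$ on levels $i\geq1$, and on level $0$ it is $\md^{-1}\ms$, which is the identity there. Forgetting the labels, we recover~\eqref{eq:RS}.

\subsection{The action on faces}

Let $w\in W$. Call a sequence $(x_1,\dots,x_k)$ of elements $x_j=[i_j,\alpha_j,v_j]$ of $X$ {\it $w$-admissible} if
\[
  t_{\alpha_1}\cdots t_{\alpha_k}\in\NC_k
  \qquad\text{and}\qquad
  v_j=w\mu(\alpha_j)\ \text{ for all } j.
\]
The levels play no part in this condition, and the $\alpha_j$ are linearly independent by Lemma~\ref{lemm:fix}. By Definition~\ref{defi:cpf} and Proposition~\ref{prop:model}, a subset of $X_0$ is a face of the form $(f,wW_{\underline f})$ if and only if it is $w$-admissible when listed by weakly decreasing levels.

\begin{lemm} \label{lemm:moves}
If $(x_1,\dots,x_k)$ is $w$-admissible, then:
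\begin{enumerate}[label=(\roman*)]
  \item $(\md x_k,x_1,\dots,x_{k-1})$ is $wt_{\alpha_k}$-admissible,
  \item $(\ms x_k,\dots,\ms x_1)$ is $wc_\circ$-admissible.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $t_j=t_{\alpha_j}$, $\pi=t_1\cdots t_k$, and $c=\pi u$. Every conjugate of $u$ or $u^{-1}$ is a product of $n-k$ reflections.

(i) Since $t_{c\alpha_k}=ct_kc^{-1}$, we have
\[
  c=t_{c\alpha_k}\,c\,t_k=(t_{c\alpha_k}t_1\cdots t_{k-1})\cdot(t_kut_k),
\]
which gives the condition on roots. By Lemma~\ref{lemm:fix}, $t_k$ fixes $\mu(\alpha_j)$ for $j<k$, and $t_k\mu(c\alpha_k)=t_kc\,\mu(\alpha_k)=\mu(\alpha_k)$. This gives the condition on labels.

(ii) We have
\[
  c=c_\bullet c^{-1}c_\bullet=(c_\bullet\pi^{-1}c_\bullet)\cdot(c_\bullet\pi u^{-1}\pi^{-1}c_\bullet),
\]
and the first factor is $t_{c_\bullet\alpha_k}\cdots t_{c_\bullet\alpha_1}$. As for labels, $c_\circ\mu(-c_\bullet\alpha_j)=\mu(\alpha_j)$ by~\eqref{eq:mu}.
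\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}, except for uniqueness]
List the vertices of a face $(f,wW_{\underline f})$ by weakly decreasing levels, and let $a\in\{1,h\}$. Apply move (i) once for each term of level less than $a$. The resulting sequence represents the same $\md$-orbits, has weakly decreasing levels in $\{a,\dots,a+N-1\}$, and is $wf_{(0)}\cdots f_{(a-1)}$-admissible.
\begin{itemize}
  \item For $a=h$, apply $\mr$ to each term. The result is $w\kappa_f$-admissible.
  \item For $a=1$, apply move (ii). The result is $w\lambda_f$-admissible.
\end{itemize}
In both cases the levels are now weakly decreasing in $\{0,\dots,N-1\}$. So $\bR$ and $\bS$ send faces to faces, according to~\eqref{eq:formulas}. As they permute the finite set $X_0$, they are automorphisms.

We have seen that (a) and (b) hold on vertices, and (c) is~\eqref{eq:rel} modulo $\md$. Finally, if $-1\in W$ then $c^{h/2}=-1$, so that
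\[
  \md^{h/2}\mr^{N/2}[i,\alpha,v]=[i,-\alpha,v]=[i,\alpha,-v].
\]
Hence $\bR^{N/2}$ is the action of $-1$, which is not the identity but projects to it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:type}]
By (b), the face $(f,W_{\underline f})$ has the same stabilizer in $W$ as its images under $\bR$ and $\bS$. That is,
$W_{\underline f}=\kappa_fW_{\underline{\cR(f)}}\kappa_f^{-1}=\lambda_fW_{\underline{\cS(f)}}\lambda_f^{-1}$.
\end{proof}

In particular, the cosets in~\eqref{eq:formulas} are equal to $wW_{\underline f}\kappa_f$ and $wW_{\underline f}\lambda_f$, which is the other form in which they appear in~\cite{JV}.

\section{Uniqueness of the lifts}
\label{sec:unique}

\begin{lemm} \label{lemm:rigid}
Suppose that $n\geq2$. If $\bF\in\Aut(\CPF^{(m)})$ satisfies $p\circ\bF=p$, then $\bF$ is the action of an element of $W$.
\end{lemm}

\begin{proof}
The vertices of $\Gamma^{(m)}$ of levels $0$ and $1$ are indexed by $\Pi$, and form a facet $b$ with $\prod b=c_\bullet c_\circ$. Define a permutation $\varphi$ of $W$ by $\bF(b,\{w\})=(b,\{\varphi(w)\})$. Deleting from $b$ the vertex indexed by $\alpha\in\Pi$ leaves a face $f$ with $\prod f=c_\bullet t_\alpha c_\circ$, so $\underline f$ is the reflection $s_\alpha:=c_\circ t_\alpha c_\circ$. Two distinct facets $(b,\{w\})$ and $(b,\{w'\})$ therefore share their face above $f$ exactly when $w'=ws_\alpha$. It follows that $\varphi(ws_\alpha)=\varphi(w)s_\alpha$. The $s_\alpha$ generate $W$, so $\varphi(w)=\varphi(1)w$. Thus $\bF$ agrees with an element of $W$ on all vertices of levels $0$ and $1$.

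The same applies to $\bG^{-1}\bF\bG$ for every $\bG\in\langle\bR,\bS\rangle$, and $\bG$ commutes with $W$. Modulo $N$, the map $\bR^m$ adds $2$ to the levels and $\bS$ negates them, so a suitable $\bG$ carries the levels $\{0,1\}$ to any given $\{i,i+1\}$. Hence $\bF$ agrees with some $u_i\in W$ on all vertices of levels $i$ and $i+1$.

Since $W$ is irreducible and $n\geq2$, neither $\Pi_\circ$ nor $\Pi_\bullet$ is empty, so we can pick $\alpha\in\Psi_i$. Then $u_{i-1}$ and $u_i$ agree on the orbit $W\mu(\alpha)$, which spans $V$ by irreducibility. So all the $u_i$ are equal.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{theo:main}]
By (a) and Lemma~\ref{lemm:rigid}, $\bR^{-1}\bR'$ is the action of some $u\in W$. By (b), this action commutes with that of $W$. Since $W$ permutes the facets $(b,\{w\})$ freely, $u$ is central. The same argument applies to $\bS^{-1}\bS'$.
\end{proof}

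\section{Final remarks}
\label{sec:final}

For a reducible group, the block decomposition of Section~\ref{sec:steinberg}, on which the statement of Theorem~\ref{theo:main} depends, exists precisely when all factors have the same Coxeter number $h$. Sections~\ref{sec:labels} and~\ref{sec:dihedral} then apply without change. So does Section~\ref{sec:unique} if $h>2$: each $\Psi_i$ meets every factor, so the labels of each level still span $V$.

In the remaining case $W=A_1^n$, uniqueness can fail. Exchanging the two labels above a single vertex of $\Gamma^{(m)}$ is then an equivariant automorphism $\bF$, and the pair $(\bF\bR\bF,\bF\bS\bF)$ satisfies (a), (b) and (c). But $\bR^{-1}\bF\bR\bF$ changes the labels above exactly two vertices, while a nontrivial element of $W$ does so above at least $m+1$. This is a counterexample for every $m\geq2$.

\end{document}
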